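\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\szc}{\mathrm{Sz}(\T)}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Global asymptotics of orthogonal polynomials]{A short proof of the global Ces\`aro asymptotics\\ of orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bessonov and Nicolau showed that the reflected orthogonal polynomials $\phi_k^*$ and the Szeg\H{o} function $D_\mu$ of a Szeg\H{o} measure $\mu$ on the unit circle satisfy
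$$
\sup_{z \in \Gamma_\zeta}\frac{1}{n}\sum_{k = 0}^{n-1}\Bigl||\phi_k^*(z) D_{\mu}(z)|^2 - 1\Bigr| \to 0, \qquad n \to \infty,
$$
in almost every Stolz angle $\Gamma_\zeta$. We give a short proof of their theorem, under the same pointwise assumptions on $\zeta$. It rests on one explicit estimate in the closed unit disk, which follows from orthogonality and the inequalities of Jensen and Bessel. Schur functions, recurrence relations and the zeroes of orthogonal polynomials play no role.
\end{abstract}

\maketitle

\section{Introduction}
Let $\D$ be the open unit disk, $\T$ its boundary, and $m$ the Lebesgue measure on $\T$ of total mass one. We consider probability measures $\mu = w\,dm + \mu_s$ on $\T$, with singular part $\mu_s$, for which $\log w \in L^1(m)$. They form the Szeg\H{o} class $\szc$. The Szeg\H{o} function of such a measure is
$$
D_\mu(z) = \exp\left(\frac12\int_\T \frac{\xi + z}{\xi - z}\log w(\xi)\,dm(\xi)\right), \qquad z \in \D.
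$$
Write $\phi_k$, $k \ge 0$, for the orthonormal polynomials in $L^2(\mu)$ with $\deg \phi_k = k$ and positive leading coefficients, and put $\phi_k^*(z) = z^k\ov{\phi_k(1/\bar z)}$. By Szeg\H{o}'s classical theorem \cite[Theorem 2.4.1]{Simon}, every $\mu \in \szc$ satisfies
\begin{equation}\label{szego}
\phi_k^* D_\mu \to 1 \quad \mbox{uniformly on compact subsets of $\D$ as } k \to \infty.
\end{equation}
This is the only result on orthogonal polynomials that we shall use. We first recall what is known near $\T$.

\subsection{Averaged convergence on the circle}
Denisov \cite{Den} has shown that the convergence in \eqref{szego} need not hold almost everywhere on $\T$. The moduli do converge on average: M\'at\'e, Nevai, and Totik \cite{MNT} proved that
\begin{equation}\label{mnt}
\lim_{n \to \infty}\frac1n\sum_{k=0}^{n-1}|\phi_k^*(\zeta)|^2 w(\zeta) = 1 \quad \mbox{for almost every } \zeta \in \T,
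\end{equation}
sharpening the bounds of M\'at\'e and Nevai \cite{MN}. Bessonov \cite{B21} later gave a short proof of \eqref{mnt}. It relies on Khrushchev's formula \cite{Kh} and on an identity of Bessonov and Denisov \cite{BD}, which expresses an entropy of $\mu$ through the iterates of Schur's algorithm.

\subsection{The theorem of Bessonov and Nicolau}
The paper \cite{BN} strengthens \eqref{mnt} in two ways. Ces\`aro convergence becomes strong Ces\`aro convergence, and the point $\zeta$ is replaced by a whole Stolz angle. At distance at least $1/n$ from the vertex, the proof in \cite{BN} combines the results of \cite{Kh}, \cite{BD}, \cite{B21}. Closer to the vertex, it passes to modified polynomials, shows that they have no zeroes nearby, and applies a distortion estimate from \cite{B24}. The purpose of this note is to replace both parts by one elementary inequality. The results of \cite{BN} on arguments of polynomials and on reproducing kernels are not considered here.

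\section{Main results}
For $\lambda \in \D$, the Poisson integral of $\mu$ and the entropy function from \cite{BD} are
$$
\Pp(\mu, \lambda) = \int_\T \frac{1 - |\lambda|^2}{|\xi - \lambda|^2}\,d\mu(\xi), \qquad
\K(\mu, \lambda) = \log \Pp(\mu, \lambda) - \Pp(\log w, \lambda),
$$
where $\Pp(u, \lambda)$ stands for $\Pp(u\,dm, \lambda)$. We have $\log|D_\mu(\lambda)|^2 = \Pp(\log w, \lambda)$, and Jensen's inequality gives $\K \ge 0$. Fix $\rho \in (0,1)$. The Stolz angle $\Gamma_\zeta$ is the convex hull of the disk $\{|z| \le \rho\}$ and the point $\zeta \in \T$. The following is the main theorem of \cite{BN}.

\begin{Thm}[Bessonov, Nicolau]\label{thm1}
Let $\mu \in \szc$, $\zeta \in \T$. Suppose that, as $z \to \zeta$ in $\Gamma_\zeta \cap \D$, the entropy $\K(\mu, z)$ tends to zero and $|D_\mu(z)|$ tends to a finite positive number, denoted by $|D_\mu(\zeta)|$. Then
\begin{equation}\label{main}
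\lim_{n \to \infty}\,\sup_{z \in \Gamma_\zeta}\frac{1}{n}\sum_{k = 0}^{n-1}\Bigl||\phi_k^*(z) D_{\mu}(z)|^2 - 1\Bigr| = 0.
\end{equation}
For each $\mu \in \szc$, the assumptions are satisfied at almost every $\zeta \in \T$.
\end{Thm}

We derive it from an estimate that involves the entropy at a single point.

\begin{Thm}\label{thm2}
Let $\mu \in \szc$, $n \ge 2$, $|z| \le 1$. Put $\lambda = (1 - 1/n)z$ and $\eta = \sqrt{e^{\K(\mu, \lambda)} - 1}$. If $\eta \le 1$, then
\begin{equation}\label{quant}
\frac{1}{n}\sum_{k = 0}^{n-1}\Bigl||\phi_k^*(z) D_{\mu}(\lambda)|^2 - 1\Bigr| \le 500\,\eta.
\end{equation}
\end{Thm}

Let us make two remarks. First, \eqref{quant} is of order $\sqrt{\K}$, while the error bound for \eqref{mnt} in \cite{B21} contains the fourth root of the entropy. The square root is optimal. Indeed, take $\mu = (1 + 2t\Re \xi^n)\,dm$, $z = 1$, and let $t \downarrow 0$. Then $\phi_k^* = 1$ for $k < n$, the left side of \eqref{quant} equals $2t\lambda^n + O(t^2)$, and $\K(\mu, \lambda) = O(t^2)$.

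The second remark concerns the method. We show that if $\eta$ is small, then in the $L^2$ space of $\mu$ weighted by the Poisson kernel at $\lambda$, most of the polynomials $\phi_k^*$ have norm close to $1$ and lie close to a constant. Evaluation at $z$ is a bounded functional on polynomials of degree less than $n$ in this space, so we can pass from $\lambda$ to $z$ in one step, even when $z \in \T$.

Several ingredients have earlier sources. Bounding $|\phi_k^*D_\mu|^2$ by the Poisson integral of $|\phi_k|^2\,d\mu$ is the starting point of \cite{B21}. Lemma~\ref{l1} is a form of an inequality from \cite{MN}. The numbers $c_k$ in \eqref{ck} are essentially the classical functions of the second kind, see \cite[Section 3.2]{Simon}, and applying Bessel's inequality to a Cauchy kernel is an idea from Freud's work on strong summability \cite{Fr}. Lemma~\ref{l2} and formula \eqref{norm} take over the roles played in \cite{B21} by the entropy identity and Khrushchev's formula. The main new step is the oscillation bound \eqref{osc}. Its predecessor in \cite{B24}, \cite{BN} concerns reciprocals of the modified polynomials, which is why zeroes have to be located there.

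\section{Preliminaries}
For a nonzero polynomial $p$ and $\lambda \in \D$, set $M(p, \lambda) = \exp \Pp(\log|p|, \lambda)$.

\begin{Lem}\label{l1}
We have $|p(\lambda)| \le M(p, \lambda)$. If $n \ge 2$, $\deg p < n$, and $\lambda = (1 - 1/n)z$ with $|z| \le 1$, then also $|p(z)| \le e\,M(p, \lambda)$.
\end{Lem}
\begin{proof}
Factor $p$ and replace each factor $\xi - a$ with $|a| < 1$ by $1 - \bar a\xi$. The resulting polynomial $q$ has no zeroes in $\D$, and $\deg q \le \deg p$. Moreover, $|p| = |q|$ on $\T$ and $|p| \le |q|$ in $\D$. The Poisson formula for $\log|q|$ gives $|q(\lambda)| = M(p, \lambda)$, which proves the first claim. Now put $r = 1 - 1/n$. Each zero $a$ of $q$ satisfies $|a| \ge 1 \ge |z|$, so
$$
|a - rz|^2 - r^2|a - z|^2 = (1 - r)\bigl((1 + r)|a|^2 - 2r\Re(a\bar z)\bigr) \ge 0.
$$
Multiplying over the zeroes, we get $|p(z)| \le |q(z)| \le r^{1-n}|q(rz)| \le e\,|q(\lambda)|$.
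\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s4}
Fix $n$, $z$, $\lambda$, $\eta$ as in Theorem \ref{thm2}. Multiplying $\mu$ by a positive constant changes neither $\K(\mu, \lambda)$ nor the products $\phi_k^*D_\mu$. We may therefore give up the normalization $\mu(\T) = 1$ and assume instead that $|D_\mu(\lambda)| = 1$, that is, $\Pp(\log w, \lambda) = 0$. Throughout this section, the inner product and the norm are
$$
\langle f, g\rangle = \int_\T f(\xi)\ov{g(\xi)}\,\frac{1 - |\lambda|^2}{|\xi - \lambda|^2}\,d\mu(\xi), \qquad \|f\|^2 = \langle f, f\rangle.
$$
Thus $\|1\|^2 = \Pp(\mu, \lambda) = 1 + \eta^2$. By Jensen's inequality,
$$
M(p, \lambda)^2 = \exp\Pp\bigl(\log(|p|^2w), \lambda\bigr) \le \Pp(|p|^2w, \lambda) \le \|p\|^2,
$$
and Lemma \ref{l1} gives
\begin{align}
|p(\lambda)| &\le \|p\| &&\mbox{for every polynomial } p, \label{ev1}\\
|p(z)| &\le 3\|p\| &&\mbox{if } \deg p < n. \label{ev2}
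\end{align}
All errors will be measured by $\eta$ and the numbers
\begin{equation}\label{ck}
c_k = \int_\T \frac{\ov{\phi_k(\xi)}}{\xi - \lambda}\,d\mu(\xi), \qquad 0 \le k < n.
\end{equation}
Let $V$ be the space of polynomials of degree at most $n$ that vanish at $\lambda$.

\begin{Lem}\label{l2}
We have $\frac1n\sum_{k=0}^{n-1}|c_k|^2 \le \eta^2$, and $|\langle 1, p\rangle| \le \eta\|p\|$ for all $p \in V$.
\end{Lem}
\begin{proof}
Let $h$ be the orthogonal projection of $1$ onto $V$. The polynomial $1 - h$ equals $1$ at $\lambda$, so $\|1 - h\| \ge 1$ by \eqref{ev1}. Hence
$$
\|h\|^2 = \|1\|^2 - \|1 - h\|^2 \le \eta^2.
$$
This proves the second claim, because $\langle 1, p\rangle = \langle h, p\rangle$ for $p \in V$. Next, the polynomials $e_k = (\xi - \lambda)\phi_k/\sqrt{1 - |\lambda|^2}$, $0 \le k < n$, belong to $V$ and are orthonormal for $\langle\cdot,\cdot\rangle$. We have $\langle h, e_k\rangle = \langle 1, e_k\rangle = \sqrt{1 - |\lambda|^2}\,c_k$. Since $1 - |\lambda|^2 \ge 1/n$, the first claim is Bessel's inequality for $h$.
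\end{proof}

\begin{Lem}\label{l3}
For $0 \le k < n$, we have
\begin{align}
\bigl|\|\phi_k^*\| - 1\bigr| &\le 2|c_k|, \label{size}\\
\|\phi_k^* - \phi_k^*(\lambda)\| &\le |c_k| + \eta|\phi_k^*(\lambda)|. \label{osc}
\end{align}
\end{Lem}
\begin{proof}
If $f$ is a polynomial of degree at most $k$, then $(f - f(\lambda))/(\xi - \lambda)$ has degree less than $k$ and is orthogonal to $\phi_k$ in $L^2(\mu)$. In other words,
\begin{equation}\label{cauchy}
\int_\T \frac{f\,\ov{\phi_k}}{\xi - \lambda}\,d\mu = f(\lambda)\,c_k, \qquad \deg f \le k.
\end{equation}
We combine this with two expressions for the Poisson kernel:
\begin{equation}\label{kernel}
\frac{1 - |\lambda|^2}{|\xi - \lambda|^2} = 1 + 2\Re\frac{\lambda}{\xi - \lambda} = \frac{(1 - |\lambda|^2)\,\xi}{(\xi - \lambda)(1 - \bar\lambda\xi)}, \qquad \xi \in \T.
\end{equation}
The first expression and \eqref{cauchy} with $f = \phi_k$ give
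\begin{equation}\label{norm}
\|\phi_k\|^2 = 1 + 2\Re\bigl(\lambda\phi_k(\lambda)c_k\bigr).
\end{equation}
So $\bigl|\|\phi_k\|^2 - 1\bigr| \le 2|c_k|\|\phi_k\|$ by \eqref{ev1}. Dividing by $\|\phi_k\| + 1$ and using $|\phi_k| = |\phi_k^*|$ on $\T$, we obtain \eqref{size}.

Now let $p = \phi_k^* - \phi_k^*(\lambda)$ and $p^*(\xi) = \xi^k\ov{p(1/\bar\xi)}$. On $\T$ we have $|p^*| = |p|$ and $\phi_k^*\,\ov{p} = p^*\,\ov{\phi_k}$. Since $p(\lambda) = 0$, we can write $p^* = (1 - \bar\lambda\xi)q$ for a polynomial $q$ of degree less than $k$. The second expression in \eqref{kernel} and \eqref{cauchy} with $f = \xi q$ give
$$
\langle \phi_k^*, p\rangle = (1 - |\lambda|^2)\int_\T \frac{\xi q\,\ov{\phi_k}}{\xi - \lambda}\,d\mu = (1 - |\lambda|^2)\lambda q(\lambda)c_k = \lambda p^*(\lambda)c_k.
$$
By \eqref{ev1}, $|p^*(\lambda)| \le \|p^*\| = \|p\|$. As $p \in V$, Lemma \ref{l2} now yields
$$
\|p\|^2 = \langle \phi_k^*, p\rangle - \phi_k^*(\lambda)\langle 1, p\rangle \le \bigl(|c_k| + \eta|\phi_k^*(\lambda)|\bigr)\|p\|,
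$$
and \eqref{osc} follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Fix $k < n$ and put $a = |\phi_k^*(\lambda)|$, $p = \phi_k^* - \phi_k^*(\lambda)$. By \eqref{ev1} and \eqref{size},
$$
a \le \|\phi_k^*\| \le 1 + 2|c_k|.
$$
Since $\eta \le 1$, it follows that $\eta a \le \eta + 2|c_k|$, and then $\|p\| \le \eta + 3|c_k|$ by \eqref{osc}. In the other direction, \eqref{size} and the bound $\|1\| \le 1 + \eta$ give
$$
1 - 2|c_k| \le \|\phi_k^*\| \le (1 + \eta)a + \|p\| \le a + 2\eta + 5|c_k|.
$$
Thus $|a - 1| \le 2\eta + 7|c_k|$. Setting $x_k = |\phi_k^*(z)|$ and applying \eqref{ev2} to $p$, we get
\begin{equation}\label{last}
|x_k - 1| \le |a - 1| + |p(z)| \le 5\eta + 16|c_k|.
\end{equation}
By Lemma \ref{l2} and Minkowski's inequality, $\frac1n\sum_{k<n}(x_k - 1)^2 \le (21\eta)^2$. Finally, $|x_k^2 - 1| \le (x_k - 1)^2 + 2|x_k - 1|$, so the left side of \eqref{quant} is at most $(21\eta)^2 + 42\eta \le 500\eta$.
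\end{proof}

\section{Proof of Theorem \ref{thm1}}
\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Denote the mean in \eqref{main} by $S_n(z)$. The set $\Gamma_\zeta$ is convex and contains $0$, so for $z \in \Gamma_\zeta$ the point $\lambda = (1 - 1/n)z$ lies in $\Gamma_\zeta \cap \D$. Also, $|\lambda - z| \le 1/n$. By assumption, $|D_\mu|$ is continuous and positive on the compact set $\Gamma_\zeta$. Therefore
$$
t_n(z) = |D_\mu(z)/D_\mu(\lambda)|^2 \to 1 \quad \mbox{uniformly on } \Gamma_\zeta.
$$
Given $\eps \in (0,1)$, choose $\delta > 0$ so that $e^{\K(\mu, \cdot)} - 1 \le \eps^2$ at all points of $\Gamma_\zeta \cap \D$ within distance $2\delta$ of $\zeta$. If $z \in \Gamma_\zeta$, $|z - \zeta| \le \delta$, and $n \ge \max(2, 1/\delta)$, then $\lambda$ is such a point. Theorem \ref{thm2} and the inequality $|tx - 1| \le t|x - 1| + |t - 1|$, $t > 0$, give
$$
S_n(z) \le 500\,\eps\,t_n(z) + |t_n(z) - 1|.
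$$
The set $\{z \in \Gamma_\zeta : |z - \zeta| \ge \delta\}$ is a compact subset of $\D$, and $S_n \to 0$ uniformly on it by \eqref{szego}. Hence $\limsup_n \sup_{\Gamma_\zeta} S_n \le 500\eps$, which proves \eqref{main}.

By Fatou's theorem \cite[Section I.5]{Garnett}, at almost every $\zeta \in \T$ we have $0 < w(\zeta) < \infty$, and the functions $\Pp(\mu, \cdot)$, $\Pp(\log w, \cdot)$ have non-tangential limits $w(\zeta)$, $\log w(\zeta)$, respectively. Both assumptions of the theorem hold at these points.
\end{proof}

At the end of Section 4 of \cite{BN}, the Stolz angle is enlarged by a disk of radius $A/n$ centered at its vertex. For completeness, we show that our argument covers this disk as well.

\begin{Thm}\label{thm3}
Under the assumptions of Theorem \ref{thm1}, for every $A > 0$ we have
$$
\lim_{n \to \infty}\,\sup_{z \in \C,\; |z - \zeta| \le A/n}\frac{1}{n}\sum_{k = 0}^{n-1}\Bigl||\phi_k^*(z)|^2|D_{\mu}(\zeta)|^2 - 1\Bigr| = 0.
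$$
\end{Thm}
\begin{proof}
Use the normalization and notation of Section \ref{s4} with $\lambda = (1 - 1/n)\zeta$, taking $n$ so large that $\eta \le 1$. The point $z$ enters that section only through \eqref{ev2}, in the step \eqref{last}. It is therefore enough to prove \eqref{ev2} for $|z - \zeta| \le A/n$ with a constant depending only on $A$. We then get \eqref{quant} with a constant depending only on $A$, and the claim follows because $\eta \to 0$ and $|D_\mu(\zeta)/D_\mu(\lambda)| \to 1$.

Let $\deg p < n$ and $\|p\| = 1$. Suppose first that $|z| \le 1$, and put $\lambda' = (1 - 1/n)z$. Then $|\lambda - \lambda'| \le A/n$ and $1/n \le 1 - |\lambda'| \le (1 + A)/n$, so the Poisson kernel at $\lambda'$ is at most $C = 2(1 + A)^3$ times the one at $\lambda$. Almost everywhere on $\T$,
$$
\log|p|^2 = \log(|p|^2w) - \log w \le g, \qquad g = |p|^2w + (w - 1 - \log w) \ge 0.
$$
Since $\Pp(g, \lambda) \le 1 + \eta^2 \le 2$, we have $\Pp(\log|p|, \lambda') \le C$, and Lemma \ref{l1} gives $|p(z)| \le e^{1 + C}$. If $|z| > 1$, apply this bound to the polynomial $\xi^{n-1}\ov{p(1/\bar\xi)}$ at the point $1/\bar z$, which is also within $A/n$ of $\zeta$. We obtain $|p(z)| \le |z|^{n-1}e^{1 + C} \le e^{1 + A + C}$.
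\end{proof}

\end{document}
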